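\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}

\title{The finite groups with the strong Erd\H{o}s--Ko--Rado property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group has the \emph{strong Erd\H{o}s--Ko--Rado property} if, in each of its transitive actions, the largest intersecting sets are exactly the cosets of point stabilizers. Bardestani and Mallahi-Karai proved that such a group is solvable, gave a necessary condition in the nilpotent case, and asked for a characterization of the nilpotent examples. We characterize all finite groups with this property. They are the semidirect products $N\rtimes P$ in which $N$ is abelian of odd order, $P$ is a $2$-group acting on each Sylow subgroup of $N$ through a quotient of order at most two, and every irreducible representation of $P$ has degree at most two or belongs to one of two explicit types of degree four. We deduce that a nilpotent group with the property has an abelian subgroup of index at most $8$, and show that this bound is sharp.
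\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} says that, for $n>2k$, a largest family of pairwise intersecting $k$-subsets of an $n$-set consists of all the $k$-subsets through one point. Its analogue for permutations began with Deza and Frankl \cite{DF}, who showed that a subset of $S_n$ in which any two elements agree at some point has at most $(n-1)!$ elements. Cameron and Ku \cite{CK} and Larose and Malvenuto \cite{LM} proved that only the cosets of point stabilizers attain this bound.

The same questions make sense for any transitive action of a finite group $G$. A set $S\subseteq G$ is \emph{intersecting} if any two of its elements agree at some point. The action has the \emph{weak EKR property} if no intersecting set is larger than a point stabilizer. It has the \emph{strong} (or strict) \emph{EKR property} if, in addition, every intersecting set of that size is a coset of a point stabilizer. Following Bardestani and Mallahi-Karai \cite{BM}, we say that the group $G$ has one of these properties if all its transitive actions do.

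It was shown in \cite{BM} that nilpotent groups have the weak EKR property and that groups with the weak EKR property are solvable. Recently Frelih, Hujdurovi\'c and Kutnar \cite{FHK} reduced the weak property to a condition on difference sets in the chief factors. Less is known about the strong property. By \cite[Theorem 3]{BM}, a nilpotent group with this property is the direct product of a $2$-group and an abelian group of odd order. This places no restriction on the $2$-group, and \cite[Remark 1]{BM} asks for a complete characterization in the nilpotent case. Other work on the strong property, such as that of Ahmadi and Meagher \cite{AM} on Frobenius groups and on products, treats one action at a time.

In this paper we answer the question, and we do so without assuming nilpotency. All representations are over $\mathbb{C}$ unless stated otherwise. A representation is \emph{symplectic} if it preserves a non-degenerate alternating form. We call an irreducible representation of degree four \emph{exceptional} if its image has a subgroup of index two isomorphic to
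\[
M(k,l)=\gen{a,b \mid a^{2^k}=b^{2^l}=1,\ b^{-1}ab=a^{1+2^{k-1}}}
\]
for some $k,l\ge 3$.

\begin{theorem}\label{main}
A finite group $G$ has the strong EKR property if and only if $G=N\rtimes P$, where
\begin{enumerate}
\item $N$ is abelian of odd order and $P$ is a $2$-group;
\item $|G:C_G(R)|\le 2$ for every Sylow subgroup $R$ of $N$;
\item every irreducible representation of $P$ of degree greater than two has degree four and is symplectic or exceptional.
\end{enumerate}
\end{theorem}

Most of the work lies in the case of $2$-groups, where there is also a criterion that does not mention representations. Recall that a \emph{section} is a quotient of a subgroup, and that a subgroup is \emph{core-free} if its conjugates have trivial intersection.

\begin{theorem}\label{two}
For a finite $2$-group $P$ the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ has the strong EKR property.
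\item[(b)] In every section of $P$, each core-free subgroup of order four has exactly two conjugates.
\item[(c)] Every irreducible representation of $P$ of degree greater than two has degree four and is symplectic or exceptional.
\end{enumerate}
\end{theorem}

Neither of the two types in (c) can be omitted; see Section \ref{examples}. We note some consequences.

\begin{corollary}\label{cor}
A finite group with the strong EKR property is supersolvable and metabelian, and all its subgroups have the strong EKR property. Every finite group with an abelian subgroup of index two has the strong EKR property.
\end{corollary}

The last statement has no converse in general. By Theorem \ref{main}, a product $D_{2p_1}\times\dots\times D_{2p_r}$ of dihedral groups, with $p_1,\dots,p_r$ distinct odd primes, has the strong EKR property, and its abelian subgroups have index at least $2^r$. For nilpotent groups there is an absolute bound, and we find its exact value.

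\begin{theorem}\label{eight}
A finite nilpotent group with the strong EKR property has an abelian subgroup of index at most $8$. There is a group of order $2^8$ with the strong EKR property in which every abelian subgroup has index at least $8$.
\end{theorem}

\begin{remark}
Condition (b) holds vacuously for the core-$2$ groups, in which every subgroup has index at most two over its core. For $2$-groups in this smaller class, Cutolo, Smith and Wiegold \cite{CSW} found an abelian subgroup of index at most $16$, and Wilkens \cite{W} lowered the bound to $4$. The larger class of groups whose character degrees divide $4$ was studied by Passman \cite{P}. We do not use these results.
\end{remark}

The first step in the proof of Theorem \ref{main} has a short counterpart for the weak property.

\begin{theorem}\label{weak}
A finite group with the weak EKR property has a normal $2$-complement.
\end{theorem}

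By the Feit--Thompson theorem, this strengthens the solvability theorem of \cite{BM}, whose proof used the classification of minimal simple groups. Our proofs use neither of these two deep results.

Section \ref{prelim} sets up the notation, and Section \ref{bad} lists four kinds of groups that cannot be sections of a group with the strong EKR property. Theorem \ref{two} is proved in Section \ref{twogroups}. Section \ref{general} contains the proofs of Theorems \ref{main} and \ref{weak} and of Corollary \ref{cor}. Theorem \ref{eight} is proved in Section \ref{abelian}.

\section{Notation and preliminary results}\label{prelim}

All groups are finite. We write $g^h=h^{-1}gh$, and $g\sim h$ means that $g$ and $h$ are conjugate. The cyclic group of order $n$ is $\ZZ_n$, and a \emph{four-group} is a copy of $\ZZ_2\times\ZZ_2$. We refer to \cite{G} for standard group theory and to \cite{I} for character theory. For $H\le G$ put
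\[
\UU_G(H)=\bigcup_{g\in G}H^g .
\]
A set $S$ is intersecting for the action of $G$ on $G/H$ exactly when $S^{-1}S\subseteq\UU_G(H)$.

\begin{definition}
A set $S\subseteq G$ is \emph{large} for $(G,H)$ if $1\in S$, $S^{-1}S\subseteq\UU_G(H)$ and $|S|\ge|H|$. The group $G$ is \emph{rigid} if, for every $H\le G$, each large set for $(G,H)$ is a subgroup.
\end{definition}

Translates and conjugates of intersecting sets are intersecting. Thus $G$ has the strong EKR property if and only if, for every $H$, each large set for $(G,H)$ is a conjugate of $H$. It is not clear from the definition that this passes to subgroups, which is why we introduce rigidity.

\begin{lemma}\label{sections}
A group with the strong EKR property is rigid. Every section of a rigid group is rigid.
\end{lemma}

\begin{proof}
The first statement is clear. If $H\le K\le G$, a large set for $(K,H)$ is large for $(G,H)$. If $L\unlhd G$ and $L\le H$, the preimage of a large set for $(G/L,H/L)$ is large for $(G,H)$.
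\end{proof}

\begin{lemma}\label{quot}
Suppose that $L\unlhd G$, that $G/L$ has the strong EKR property, and that $S$ is large for $(G,H)$.
\begin{enumerate}
\item If $L\le H$, then $S$ is a conjugate of $H$.
\item If $L\cap H=1$, then $|S|=|H|$ and some conjugate of $S$ is a transversal for $L$ in $HL$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the image of $S$ in $G/L$ has at least $|H|/|L|$ elements. In (2) we have $\UU_G(H)\cap L=\{1\}$, so $S$ maps injectively to $G/L$. In both cases the image of $S$ is large for $(G/L,HL/L)$ and is therefore a conjugate of $HL/L$. Both statements follow.
\end{proof}

We will need the following description of exceptional representations.

\begin{lemma}\label{exc}
Let $X\le \mathrm{GL}_4(\mathbb{C})$ be the image of an exceptional representation, with character $\chi$, and let $M\cong M(k,l)$ be a subgroup of index two, where $k,l\ge3$.
\begin{enumerate}
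\item The subgroup $Z(M)=\Phi(M)$ has index four in $M$. It contains a copy of $\ZZ_4\times\ZZ_4$, and it contains every element of $M$ of order at most four.
\item The space $\mathbb{C}^4$ is the sum of two planes on which $M$ acts irreducibly and which are interchanged by every element of $X\setminus M$.
\item The character $\chi$ vanishes outside $Z(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|M'|=2$, $Z(M)=\Phi(M)=\gen{a^2}\times\gen{b^2}$ and $(a^ib^j)^4=a^{4i}b^{4j}$, which gives (1). Since $Z(M)$ is not cyclic, $M$ acts reducibly, and (2) follows from Clifford's theorem. In particular $\chi$ vanishes outside $M$. Finally, $M'$ is central in $X$, so $M'=\{\pm I\}$ and $g\sim -g$ for every $g\in M\setminus Z(M)$.
\end{proof}

We also use four classical facts about a $2$-group $X$.
\begin{enumerate}
\item[(F1)] If $X$ has no normal four-subgroup, it has a cyclic subgroup of index at most two. If $X$ has only one involution, it is cyclic or generalized quaternion \cite[Theorem 5.4.10]{G}.
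\item[(F2)] (Blackburn) If $X$ is not metacyclic but its proper subgroups are, then $X$ is $\ZZ_2^3$, $Q_8\times\ZZ_2$, the central product $Q_8\circ\ZZ_4$, or a certain special group of order $32$. In particular, $X$ has exponent at most four. See \cite[Theorem 3.2]{B} or \cite[Theorem 66.1]{BJ}.
\item[(F3)] (R\'edei) If $X$ is metacyclic and non-abelian but its proper subgroups are abelian, then $X$ is $Q_8$ or $M(k,l)$ with $k\ge2$ and $l\ge1$. See \cite{R} or \cite[\S65]{BJ}.
\item[(F4)] (Amitsur) If all irreducible characters of $X$ have degree at most two, then $X$ has an abelian subgroup of index at most two, or $|X:Z(X)|=8$ \cite[Theorem 12.11]{I}.
\end{enumerate}

\section{Some groups without the strong EKR property}\label{bad}

The idea of altering a single element of a point stabilizer comes from the proof of \cite[Theorem 3]{BM}. We use it in the following form.

\begin{lemma}\label{replace}
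Let $H\le G$ with $|H|\ge3$. If some $y\in G\setminus H$ satisfies $hy\in\UU_G(H)$ for all $h\in H\setminus\{1\}$, then $G$ is not rigid.
\end{lemma}

\begin{proof}
Fix $h_0\in H\setminus\{1\}$. The set $S=(H\setminus\{h_0\})\cup\{h_0y\}$ is large for $(G,H)$. It is not a subgroup, because $|S\cap H|=|H|-1$ does not divide $|H|$.
\end{proof}

\begin{definition}
A \emph{switch} in a group $X$ is a pair $(H,z)$, where $H$ is a subgroup of order four and $z\notin H$ is a central involution of $X$, such that the three elements $hz$ with $h\in H\setminus\{1\}$ are conjugate in $X$, in some order, to the three elements of $H\setminus\{1\}$. A $2$-group is \emph{admissible} if none of its sections has a switch.
\end{definition}

\begin{remark}\label{howswitch}
Most of our switches arise as follows. Let $H=\gen{u,b}$ have order four, where $u$ is an involution, and let $z\notin H$ be a central involution. Suppose that $u\sim uz$ and that $b^m\in bz\gen u$ for some $m\in C_X(u)$. Then $\{bz,buz\}=\{b^m,(bu)^m\}$, so $(H,z)$ is a switch.
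\end{remark}

Parts (2) and (3) of the next proposition are essentially contained in \cite{AM} and \cite{BM} respectively.

\begin{proposition}\label{obstr}
The following groups are not rigid:
\begin{enumerate}
\item a group with a switch;
\item a Frobenius group whose complement has order at least three;
\item a non-abelian $p$-group, for $p$ an odd prime;
\item the group $D_{2p}\times D_{2p}$, for $p$ an odd prime.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from Lemma \ref{replace}. For (2), apply that lemma to a complement $H$ and an element $y\ne1$ of the kernel; every element outside the kernel lies in a conjugate of $H$.

For (3), Lemma \ref{sections} lets us assume that all proper quotients of the group $X$ are abelian. Then $X'=\gen z$ is the only central subgroup of order $p$. Since $p$ is odd and $X$ is not cyclic, there is another subgroup $H$ of order $p$. Each $h\in H\setminus\{1\}$ is non-central, so its conjugacy class is $h\gen z$. Now apply Lemma \ref{replace} with $y=z$.

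For (4), let $H$ be the diagonal subgroup, $R\le D_{2p}$ the group of rotations, and $s$ a reflection. The conjugates of $H$ cover all pairs of reflections and all pairs $(r,r^{\pm1})$ with $r\in R$. Hence
\[
S=\{(r,r):r\in R\}\cup\{(sr,sr^{-1}):r\in R\}
\]
is large. For $r\ne1$ it contains $(s,s)$ and $(sr,sr^{-1})$ but not their product.
\end{proof}

\section{The strong EKR property for $2$-groups}\label{twogroups}

We will show that each condition in Theorem \ref{two} is equivalent to admissibility.

\subsection{Core-free subgroups of order four}

\begin{lemma}\label{involutions}
Let $X$ be an admissible $2$-group with cyclic center, and let $W$ be a normal four-subgroup. Then $M=C_X(W)$ has index two, and every involution of $M$ lies in $W$.
\end{lemma}

\begin{proof}
Write $W=\gen{u,z}$, where $z$ is the central involution. The class of $u$ is $\{u,uz\}$, so $|X:M|=2$. Suppose that $M\setminus W$ contains an involution $b$, and choose it so that $C=C_M(b)$ is as large as possible.

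If $C=M$, take $t\notin M$. Then $bb^t$ is central in $X$ and has square $1$, so $b^t\in\{b,bz\}$. This makes $b$ or $bu$ a central involution other than $z$, which is impossible.

Hence $C<M$, and there is $g\in N_M(C)\setminus C$ with $g^2\in C$. Both $b$ and $b^g$ lie in $Z(C)$, so $bb^g$ is an involution centralized by $C$ and by $g$. The choice of $b$ forces $bb^g\in W$. After interchanging $u$ and $uz$ if necessary, we have $b^g\in bz\gen u$. By Remark \ref{howswitch}, $(\gen{u,b},z)$ is a switch, a contradiction.
\end{proof}

\begin{proposition}\label{twoconj}
In an admissible $2$-group $X$, every core-free subgroup of order four has exactly two conjugates.
\end{proposition}

\begin{proof}
We use induction on $|X|$. Suppose that $H$ is core-free of order four and has more than two conjugates. Note that $H\cap Z(X)=1$.

\smallskip
\noindent{\bf Step 1.} \emph{For each central involution $z$ there is an involution $u_z\in H$ whose conjugacy class is $\{u_z,u_zz\}$.}

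Put $E=H\times\gen z$. If the assertion fails, then $E/\gen z$ is core-free in $X/\gen z$. By induction $M=N_X(E)$ has index two, and $E\cap E^t=\gen z$ for $t\notin M$.

We claim that $H\cap Z(M)$ contains an involution $u$. If $H$ is cyclic, take the generator of $\Phi(E)$. If $H$ is a four-group and the claim fails, then $E\cap Z(M)=\gen z$. Let $L\unlhd M$ be maximal subject to $z\notin L$. Then $L\cap E=1$, and $M/L$ has cyclic center and a normal elementary abelian subgroup of order eight. That subgroup contains a normal four-subgroup of $M/L$, and we contradict Lemma \ref{involutions}. This proves the claim.

Write $H=\gen{u,b}$. Since $H$ has more than two conjugates, $H^m\ne H$ for some $m\in M$. The subgroup $H^m\le E$ contains $u$ but not $z$, so $b^m\in bz\gen u$. Next, $z'=uu^t$ is a central involution of $X$. It differs from $z$, since otherwise $uz\in E\cap E^t$. In $X/\gen{zz'}$ the image of $H$ has order four and does not contain the image of $z$, and the relation $u^t=uz$ holds. By Remark \ref{howswitch} this quotient has a switch, a contradiction.

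\smallskip
\noindent{\bf Step 2.} \emph{The center of $X$ is cyclic.}

Otherwise there are distinct central involutions $z_1,z_2,z_3=z_1z_2$. The corresponding involutions $u_1,u_2,u_3\in H$ are distinct, so $H=\gen{u_1,u_2}$ and $u_3=u_1u_2$. An element centralizing $u_1$ but not $u_2$ would send $u_3$ to $u_3z_2$, which is not in the class of $u_3$. Thus the subgroup $C_X(u_1)$ of index two centralizes $H$, a contradiction.

\smallskip
\noindent{\bf Step 3.} \emph{The final contradiction.}

Let $z$ be the central involution, and put $u=u_z$, $W=\gen{u,z}$ and $M=C_X(W)$. Then $H\le M$, and Lemma \ref{involutions} shows that $H=\gen x$ with $x^2=u$. Since $X$ has no switch, Remark \ref{howswitch} gives
\begin{equation}\label{star}
y,m\in M,\quad y^2\in\{u,uz\},\quad y^m\in yW\qquad\Longrightarrow\qquad y^m\in y\gen{y^2}.
\end{equation}
The subgroup $C=N_M(H)$ is proper in $M$. Choose $g\in N_M(C)\setminus C$. Then $H$ and $H^g$ are distinct normal subgroups of $C$ containing $u$, so $Q=HH^g$ has order eight. If $Q$ were abelian, then $x^{-1}x^g$ would be an involution of $M$ and would lie in $W$, contrary to \eqref{star}. Since $Q$ has two cyclic subgroups of order four, it follows that $Q\cong Q_8$.

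Let $t\notin M$. The elements of $QW\setminus W$ have square $u$, and those of $Q^tW\setminus W$ have square $uz$. Hence $QW\cap Q^tW=W$, and $QW/W$ is a core-free subgroup of order four in $X/W$. By induction $N_X(QW)$ has index two. It centralizes $u$, so it equals $M$. Thus $QW$ and $Q^tW$ are normal in $M$, and $[Q,Q^t]\le W$. Now \eqref{star} yields $[Q,Q^t]\le\gen u\cap\gen{uz}=1$, so $X$ contains $Q\times Q^t$.

The subgroup $D=\{yy^t:y\in Q\}$ contains $z=uu^t$ but not $u$. Each $d\in D\setminus\gen z$ is conjugate to $du$ by an element of $Q$. So $D/\gen z$ and the image of $u$ form a switch in $(Q\times Q^t)/\gen z$, a contradiction.
\end{proof}

The condition on subgroups of order four also controls the larger core-free subgroups.

\begin{lemma}\label{commonM}
Let $P$ be a $2$-group satisfying condition {\rm(b)} of Theorem \ref{two}, and let $H$ be a core-free subgroup with $|H|\ge4$. Then there are a subgroup $M\ge H$ of index two in $P$ and a subgroup $C\le H$ such that $C\unlhd M$, $|C|\ge4$, and $H\cap H^t=1$ for all $t\notin M$.
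\end{lemma}

\begin{proof}
We first show that all subgroups of order four in $H$ have the same normalizer in $P$. Suppose that two distinct ones, $K_1$ and $K_2$, lie in a subgroup $R\le H$ of order eight, and write $K_1\cap K_2=\gen d$. Then $R/\gen d$ is a four-group; let $K_3/\gen d$ be its third subgroup of order two. Each $M_i=N_P(K_i)$ has index two. Moreover $K_i\cap K_i^t=1$ for $t\notin M_i$, so $C_P(d)\le M_i$. If $M_1\ne M_2$, then $C_P(d)=M_1\cap M_2$ has index four. No $M_i$ then centralizes $d$, so each $K_i$ contains a conjugate of $d$ other than $d$. Thus $R$ contains all four conjugates of $d$, which is impossible as $H$ is core-free. Therefore $M_1=M_2$.

Now fix a normal subgroup $K_0$ of $H$ of order four and an involution $v\in K_0\cap Z(H)$. Put $M=N_P(K_0)\ge H$, and let $K\le H$ have order four. If $v\in K$, then $|KK_0|\le8$, so $N_P(K)=M$. If $v\notin K$, then $K\gen v$ has order eight and has a subgroup of order four containing $v$, so again $N_P(K)=M$.

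Let $C$ be generated by all subgroups of order four in $H$. Then $C\unlhd M$, so for $t\notin M$ the subgroup $C\cap C^t$ is normal in $P$ and hence trivial. Every involution of $H$ lies in $C$, so $H\cap H^t=1$.
\end{proof}

\begin{proposition}\label{suff}
A $2$-group $P$ satisfying condition {\rm(b)} of Theorem \ref{two} has the strong EKR property.
\end{proposition}

\begin{proof}
By induction, all proper sections of $P$ have the strong EKR property. Let $S$ be large for $(P,H)$. By Lemma \ref{quot}(1) we may assume that $H$ is core-free, and clearly we may assume $H\ne1$. If $|H|=2$, then Lemma \ref{quot}(2), applied to a central subgroup of order two, gives $|S|=2$. As $S\subseteq\UU_P(H)$, it is a conjugate of $H$.

Suppose that $|H|\ge4$, and take $M$ and $C$ from Lemma \ref{commonM}. Choose an involution $u\in C\cap Z(M)$. The element $z=uu^t$ is independent of $t\notin M$ and is a central involution of $P$. For $h\in H$ and $g\in P$ we have
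\begin{equation}\label{dich}
hz\in H^g\qquad\Longrightarrow\qquad (g\in M\text{ and }h\notin C)\quad\text{or}\quad h=u .
\end{equation}
Indeed, if $g\in M$, then $H^g$ contains $C$ but not $z$. If $g\notin M$, then $uz=u^g\in H^g$, and so $hu\in H\cap H^g=1$.

By Lemma \ref{quot}(2), after conjugating $S$ we may write $S=\{hf(h):h\in H\}$ for a function $f:H\to\gen z$. If $f(h)\ne f(h')$, then $h^{-1}h'z\in\UU_P(H)$. By \eqref{dich}, it follows that $f(h)=f(h')$ whenever $h^{-1}h'\in C\setminus\{u\}$. Taking $c\in C\setminus\gen u$, we obtain $f(h)=f(hc)=f(hu)$ for all $h$. Hence $f(h)\ne f(h')$ forces $h^{-1}h'\ne u$, and then \eqref{dich} gives $h^{-1}h'z\in\UU_M(H)$. This shows that $S$ is large for $(M,H)$. By induction it is a conjugate of $H$.
\end{proof}

\subsection{Irreducible representations}

\begin{proposition}\label{reps}
Let $\rho$ be an irreducible representation of degree greater than two of an admissible $2$-group, and let $X$ be its image. Then $\rho$ has degree four, and one of the following holds:
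\begin{enumerate}
\item[(i)] $\rho$ is symplectic, and $X$ has an abelian normal subgroup $A$ of index four, containing $-I$, such that $A/\{\pm I\}$ has a cyclic subgroup of index at most two;
\item[(ii)] $\rho$ is exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
The center of $X$ is cyclic, with involution $z=-I$. By (F1), $X$ has a normal four-subgroup $W=\gen{u,z}$. Put $M=C_X(W)$ and fix $t\notin M$. Since $u^t=-u$, the element $t$ interchanges the two eigenspaces of $u$. So the natural representation of $X$ is induced from the representation $\psi$ of $M$ on the fixed space of $u$, and $\psi$ is irreducible of degree at least two. If $\psi$ is symplectic, then so is $\rho$.

By Lemma \ref{involutions}, all involutions of $M$ lie in $W$. If $x\in M$ and $x^2\in\{u,uz\}$, then $\gen x$ is core-free and its normalizer lies in $M$. Proposition \ref{twoconj} therefore gives
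\begin{equation}\label{normalroot}
x\in M,\quad x^2\in\{u,uz\}\qquad\Longrightarrow\qquad \gen x\unlhd M.
\end{equation}

\smallskip
\noindent{\bf Case 1.} \emph{The element $u$ is not a square in $M$.}

Then $M/\gen u$ has a unique involution, on which $\psi$ is non-trivial. By (F1), $M/\gen u$ is generalized quaternion, and its faithful irreducible representation $\psi$ is symplectic of degree two. The group $M/W$ is a four-group or dihedral, so it has three or one cyclic subgroups of index two. One of these, say $A/W$, is normal in $X/W$. Then $A/\gen u$ is cyclic, so $A$ is abelian and has a cyclic subgroup of index at most two. Thus (i) holds.

\smallskip
In the remaining cases we choose $x\in M$ with $x^2=u$ and put $y=x^t$. By \eqref{normalroot}, the subgroup $B=\gen x\times\gen y\cong\ZZ_4\times\ZZ_4$ is normal in $X$, and $M$ normalizes both factors. We claim that every element of $M$ centralizes or inverts $B$.

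Suppose instead that $m\in M$ inverts exactly one of $x,y$. Then for one of $r=t$ and $r=tm$, the square $s=r^2$ inverts $B$. Replacing $y$ by $y^{-1}$ if necessary, we have $x^r=y$ and $y^r=x^{-1}$. The subgroup $L=\gen{r^4,z}$ is central in $B\gen r$, and $L\cap B=C_B(r)=\gen z$. In $B\gen r/L$, the element $u$ is a central involution, and $v=xy$ and $s$ generate a four-group not containing $u$. The relations $v^r=vu$, $s^x=su$ and $(vs)^x=vsu$ show that we have a switch. This contradiction proves the claim.

Put $C=C_M(B)$, so that $C\unlhd X$ and $|M:C|\le2$. Then
\begin{equation}\label{omega}
\text{every element of $C$ of order at most four lies in $B$.}
\end{equation}
Indeed, such an element $c$ has $c^2\in W$. So $c^2=w^2$ for some $w\in B$, and then $cw^{-1}\in W$.

\smallskip
\noindent{\bf Case 2.} \emph{$C\ne M$.}

Let $s\in M\setminus C$. By \eqref{omega}, $s$ centralizes no element of order four in $C$, so $s^2\in W$. We have $s^2\ne1$ because $s\notin W$. Also $s^2\notin\{u,uz\}$, since otherwise $\gen s$ would contain $[s,B]=W$ by \eqref{normalroot}. Thus every element of $M\setminus C$ has square $z$. From $(sc)^2=s^2$ we get $c^s=c^{-1}$ for all $c\in C$, so $C$ is abelian. Hence $\psi$ has degree two. In a suitable basis, $C$ acts by matrices $\mathrm{diag}(\zeta,\zeta^{-1})$ and $s$ by an antidiagonal matrix with square $-I$. All these have determinant one, so $\psi$ is symplectic.

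We show that $C=B$; then (i) holds with $A=B$. If $C\ne B$, then $C$ has an element of order eight. So the squares of $C$ that lie in $B$ give a non-trivial normal subgroup of $X/W$ inside $B/W$. This subgroup contains the image of $v=xy$, which is the only involution of $B/W$ central in $X/W$. Choose $c\in C$ with $c^2\in vW$. In $X/W$, the elements $x$ and $s$ generate a four-group not containing $v$, and $x^t=xv$, $s^c=sv$, $(xs)^c=xsv$. This is a switch, a contradiction.

\smallskip
\noindent{\bf Case 3.} \emph{$C=M$.}

By \eqref{omega} and (F2), $M$ is metacyclic, say $M=\gen{a,b}$ with $a^b=a^j$. As $M$ is non-abelian, $a$ has order at least four. The subgroup of order four in $\gen a$ lies in $B\le Z(M)$, so $j\equiv1\pmod 4$. Thus $M'$ is generated by $c=[a,b]\in\gen{a^4}$.

Suppose that $c^2\ne1$, and work in a quotient of $M$ of least order in which $c$ has order four. This quotient has cyclic center, and $c$, $a^4$ and $b^4$ are central in it. So we can write $\{a,b\}=\{g,h\}$ in such a way that $h^4$ and $c$ lie in $\gen{g^4}$. For every integer $i$,
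\[
(hg^i)^4=h^4g^{4i}[g^i,h]^6=h^4(g^4c^2)^i .
\]
Since $g^4c^2$ generates $\gen{g^4}$, some element $w=hg^i$ satisfies $w^4=1$. Now $[w,g]=c^{\pm1}$, so conjugation by $g$ sends $w^2$ to $w^2c^2$, and conjugation by $g^2$ sends $w^{\pm1}$ to $w^{\pm1}c^2$. In particular $w^2$ is not central. Hence $(\gen w,c^2)$ is a switch, a contradiction.

Therefore $|M'|=2$. Then $\Phi(M)=\gen{a^2,b^2}$ is central of index four, so all proper subgroups of $M$ are abelian and $\psi$ has degree two. By (F3) and the inclusion $B\le Z(M)$, we have $M\cong M(k,l)$ with $k,l\ge3$. Thus (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If (a) holds, then $P$ is admissible by Lemma \ref{sections} and Proposition \ref{obstr}(1). An admissible group satisfies (b) and (c) by Propositions \ref{twoconj} and \ref{reps}, and (b) implies (a) by Proposition \ref{suff}. It remains to show that (c) implies admissibility.

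Assume (c), and suppose that a section $K/L$ has a switch $(H,z)$. Choose $\theta\in\Irr(K/L)$ with $\theta(z)=-\theta(1)$. Summing over $h\in H\setminus\{1\}$, we have
\[
\sum\theta(h)=\sum\theta(hz)=-\sum\theta(h).
\]
So the sum is zero, and the fixed space of $H$ has dimension $\theta(1)/4$. In particular $\theta(1)\ge4$. The character $\theta$ occurs in the restriction to $K$ of an irreducible representation $\rho$ of $P$. By (c), $\rho$ has degree four and its restriction affords $\theta$. Hence $X=\rho(P)$ has a subgroup $F$ of order at most four whose fixed space has dimension one.

If $\rho$ is symplectic, this is impossible, since the form is non-degenerate on the fixed space of any subgroup. So $\rho$ is exceptional, and we use Lemma \ref{exc}. The group $F\cap M$ lies in $Z(M)$ and acts by scalars on each of the two planes. If $F\le M$, its fixed space therefore has even dimension. If $F\not\le M$, then the abelian group $F$ interchanges the planes, so $F\cap M$ acts by scalars on $\mathbb{C}^4$. As $F$ fixes a non-zero vector, $F\cap M=1$. Then $F$ is generated by an involution interchanging the planes, and its fixed space has dimension two. In both cases we have a contradiction.
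\end{proof}

\section{The EKR properties for arbitrary finite groups}\label{general}

We use Frobenius' criterion: a group has a normal $p$-complement if every $p'$-element that normalizes a $p$-subgroup also centralizes it \cite[Theorem 7.4.5]{G}. Suppose that a $p'$-element $y$ normalizes a $p$-subgroup $R$ of $G$. Each chief factor $V$ of $R\gen y$ inside $R$ is an irreducible $\FF_p\gen y$-module. If $Y$ is the group of automorphisms of $V$ generated by $y$, then $V\rtimes Y$ is a section of $G$, and it is a Frobenius group unless $Y=1$. By coprime action, a power of $y$ that acts trivially on all these factors centralizes $R$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $G$ have the strong EKR property, so that all its sections are rigid. By Proposition \ref{obstr}(2), each group $Y$ above has order at most two. Hence
\begin{equation}\label{squares}
\text{if a $p'$-element $y$ normalizes a $p$-subgroup $R$ of $G$, then $y^2$ centralizes $R$.}
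\end{equation}
By Frobenius' criterion, $G$ has a normal $2$-complement $N$, and $N$ has a normal $p$-complement for every $p$. So $N$ is nilpotent, and it is abelian by Proposition \ref{obstr}(3). This proves (1), with $P$ a Sylow $2$-subgroup. By Proposition \ref{obstr}(1), $P$ is admissible, and Proposition \ref{reps} gives (3).

Let $R$ be the Sylow $p$-subgroup of $N$. By \eqref{squares}, $P$ acts on $R$ through an elementary abelian $2$-group. So $R$ is the direct product of the subgroups
\[
R_\varepsilon=\{r\in R: r^g=r^{\varepsilon(g)}\text{ for all }g\in P\},\qquad \varepsilon\in\mathrm{Hom}(P,\{\pm1\}).
\]
If $R_\varepsilon\ne1$ for two distinct non-trivial $\varepsilon$, then $G$ maps onto $D_{2p}\times D_{2p}$, contrary to Proposition \ref{obstr}(4). This proves (2).

\smallskip
\emph{Sufficiency.} By Theorem \ref{two}, condition (3) may be replaced by (b). So the class of groups satisfying (1)--(3) is closed under taking sections, and we may use induction on $|G|$. By Theorem \ref{two} we may also assume that $N$ has a non-trivial Sylow $p$-subgroup $R$. Put $M=C_G(R)$. Let $S$ be large for $(G,H)$. By Lemma \ref{quot}(1), we may assume that $H$ is core-free.

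\smallskip
\noindent{\bf Case 1.} \emph{$H\le M$.}

Since $R$ is a central Sylow subgroup of $M$, we have $M=R\times M_1$ for a normal $p'$-subgroup $M_1$ of $G$. Correspondingly $H=H_0\times H_1$. We have $S\subseteq M$; let $S_0$ and $S_1$ be its projections to $R$ and $M_1$. Then $1\in S_i$ and $S_i^{-1}S_i\subseteq\UU_G(H_i)$. Lemma \ref{quot}(2), with $L=R$, shows that $|S_1|\le|H_1|$, with equality only if $S_1$ is a conjugate of $H_1$. If $H_0=1$, then $S=S_1$ and we are done.

Suppose that $H_0\ne1$. As $H$ is core-free, $|G:M|=2$ and $H_0$ has exactly two conjugates, which meet trivially. The set $S_0$ cannot contain a non-identity element from each of them, since the quotient of two such elements lies in neither. After conjugating $S$, we may thus assume $S_0\subseteq H_0$. Comparing sizes gives $S=H_0\times S_1$ and $|S_1|=|H_1|$. Fix $r\in H_0\setminus\{1\}$. For $s,s'\in S_1$, the element $rs^{-1}s'$ lies in some $H^g$. Then $r\in H_0^g$, which forces $g\in M$. Hence $S_1$ is large for $(M,H_1)$. By induction $S_1=H_1^m$ for some $m\in M$, and so $S=H^m$.

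\smallskip
\noindent{\bf Case 2.} \emph{$H\not\le M$.}

Here $H\cap R$ is normal in $HM=G$, so it is trivial and $H$ is a $p'$-group. By Lemma \ref{quot}(2), we may assume that $S$ is a transversal for $R$ in $RH$. The subgroup $H_1=H\cap M$ has index two in $H$ and is normal in $RH$. It consists of all the $p'$-elements of $RH_1=R\times H_1$. The set $S$ has $|H_1|$ elements in each of the two cosets of $RH_1$ in $RH$, and $S^{-1}S$ consists of $p'$-elements. Hence $S=H_1\cup sH_1$ for some $p'$-element $s$. Since $s^2\in RH_1$, we have $s^2\in H_1$. Thus $S$ is a subgroup complementing $R$ in $RH$, and it is conjugate to $H$ by the Schur--Zassenhaus theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have seen that conditions (1)--(3) pass to subgroups. Every subgroup of $R_\varepsilon$ is normal in $G$ and $G/N$ is a $2$-group, so $G$ is supersolvable. The image of each irreducible representation of $P$ has an abelian normal subgroup of index at most four. In degree at most two this holds because the representation is monomial. In degree four it follows from Proposition \ref{reps}, since $M(k,l)$ has exactly three maximal subgroups and all are abelian. Hence $P'$ is abelian. By (2), $P'$ centralizes $N$, so $G'\le N\times P'$ is abelian. Finally, a group with an abelian subgroup of index two satisfies (1) and (2), and the irreducible representations of its Sylow $2$-subgroup have degree at most two.
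\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
The weak EKR property passes to sections \cite[Lemmas 3 and 4]{BM}. If $G$ has no normal $2$-complement, then it has a section $V\rtimes Y$, where $Y\ne1$ is cyclic of odd order and $V$ is a faithful irreducible $\FF_2Y$-module. Let $W$ be a hyperplane of $V$. For $v\in V$, the sum $\sum_{y\in Y}v^y$ is fixed by $Y$ and is therefore zero. It has an odd number of terms, so at least one of them lies in $W$. Thus the conjugates of $W$ cover $V$. So $V$ is an intersecting set of size $2|W|$ for the action on the cosets of $W$, a contradiction.
\end{proof}

\section{Abelian subgroups of nilpotent groups with the strong EKR property}\label{abelian}

\subsection{The upper bound}

By Theorem \ref{main}, it is enough to consider a $2$-group $P$ with the strong EKR property. If all its irreducible characters have degree at most two, (F4) gives an abelian subgroup of index at most four. So we fix $\chi\in\Irr(P)$ of degree four, and we choose it exceptional if this is possible. If it is not possible, then all irreducible representations of degree four satisfy Proposition \ref{reps}(i), and we say that we are in the \emph{symplectic case}.

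Define normal subgroups $Z\le V$ of $P$ by
\[
Z=\{g\in P:|\chi(g)|=4\},\qquad V=\gen{g\in P:\chi(g)\ne0}.
\]
We write $\gen{\cdot,\cdot}$ for the inner product of characters. Since $\chi$ vanishes outside $V$, we have $\gen{\chi_V,\chi_V}=|P:V|$. Thus $|P:V|\le16$, with equality exactly when $V=Z$. If $|P:V|=8$, Clifford's theorem gives
\begin{equation}\label{index8}
\chi_V=2(\lambda+\lambda'),
\end{equation}
where $\lambda$ and $\lambda'$ are distinct conjugate linear characters. In that case $Z=\ker(\lambda'/\lambda)$, so $V/Z$ is cyclic.

Suppose that $\chi$ is exceptional, and use the notation of Lemma \ref{exc}. The image of $V$ in $X$ lies in $Z(M)$, which has index eight. If it were a proper subgroup of $Z(M)$, then $V=Z$, and the cyclic group $Z(X)$ would have index two in a group containing $\ZZ_4\times\ZZ_4$. So the image of $V$ is $Z(M)=\Phi(M)\le\Phi(X)$, and $|P:V|=8$.

\begin{lemma}\label{centralize}
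We have $[Z,V]=1$. In the symplectic case, every orbit of $P$ on $\Irr(Z)$ has size at most two.
\end{lemma}

\begin{proof}
Let $\theta\in\Irr(P)$ be afforded by a module $U$, and let $\eta$ be the character of $P$ on $\End_Z(U)$. The character $\chi\overline\chi$ has $Z$ in its kernel and has mean value one. Therefore
\[
\gen{\chi\theta,\chi\theta}=\gen{\theta\overline\theta,\chi\overline\chi}=\frac1{|P|}\sum_{g\in P}\eta(g)|\chi(g)|^2\le\eta(1)=\gen{\theta_Z,\theta_Z}.
\]
On the other hand, $\chi\theta$ has degree $4\theta(1)$ and its irreducible constituents have degree at most four. Hence
\begin{equation}\label{tensor}
\theta(1)\le\gen{\chi\theta,\chi\theta}\le\gen{\theta_Z,\theta_Z}.
\end{equation}
Call $\theta$ \emph{tight} if the second inequality is an equality. This forces $V\le\ker\eta$, that is, $\End_V(U)=\End_Z(U)$. If $\theta$ is tight and $\theta_Z$ is a sum of linear characters, then the image of $Z$ lies in $\End_Z(U)$, so $[Z,V]\le\ker\theta$. The same conclusion holds when $Z$ acts on $U$ by scalars.

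By \eqref{tensor} and Clifford's theorem, if $Z$ does not act by scalars, then one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $\theta_Z$ is a sum of $\theta(1)$ distinct linear characters, and $\theta$ is tight;
\item[($\beta$)] $\theta(1)=4$ and $\theta_Z=2(\mu+\mu')$, with $\mu\ne\mu'$ linear;
\item[($\gamma$)] $\theta(1)=4$ and $\theta_Z=2\varphi$, with $\varphi$ irreducible of degree two, and $\theta$ is tight.
\end{enumerate}
In case ($\alpha$) we already have $[Z,V]\le\ker\theta$.

Consider the symplectic case, with $\theta(1)=4$. A tensor product of two symplectic representations is orthogonal, so each symplectic irreducible constituent of $\chi\theta$ has even multiplicity. A constituent of degree $d$ and multiplicity $e$ therefore satisfies $e^2\ge ed/2$, and so $\gen{\chi\theta,\chi\theta}\ge8$. Thus either $Z$ acts by scalars, or ($\beta$) holds and $\theta$ is tight. This proves both assertions in the symplectic case.

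Now let $\chi$ be exceptional. In case ($\beta$), the stabilizer of $\mu$ has index two in $P$ and contains $\ker\chi$. It contains $V$, because the image of $V$ lies in $\Phi(X)$. So $V$ preserves the two eigenspaces of $Z$, and $[Z,V]\le\ker\theta$.

It remains to exclude ($\gamma$). In that case tightness gives $\theta_V=2\widehat\varphi$, where $\widehat\varphi$ is a $P$-invariant extension of $\varphi$. Let $\theta_1$ be an irreducible constituent of $\chi\theta$. Its restriction to $Z$ is a multiple of $\varphi\lambda_Z$, so $\theta_1$ also falls under ($\gamma$). Hence its restriction to $V$ has a $P$-invariant irreducible constituent. By \eqref{index8}, this constituent is $\widehat\varphi\lambda$ or $\widehat\varphi\lambda'$. But these two characters are conjugate under $P$, and they are distinct by Gallagher's theorem \cite[Corollary 6.17]{I}, since $\lambda'/\lambda$ is a non-trivial character of $V/Z$. This is a contradiction.
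\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{eight}]
By Lemma \ref{centralize}, the preimage of a cyclic subgroup of $V/Z$ is abelian. This settles the case $|P:V|=8$, so we may assume that we are in the symplectic case. The character $\chi$ is then induced from the preimage of the normal subgroup $A$ of Proposition \ref{reps}(i), so $V$ lies in that preimage. If $|P:V|\le4$, the two coincide, $V/Z$ has a cyclic subgroup of index at most two, and we are done.

We are left with the case where $V=Z$ is abelian of index $16$. Suppose that $P$ has no abelian subgroup of index at most $8$. Then $C_P(Z)=Z$, so $P/Z$ acts faithfully on $\Irr(Z)$, with orbits of size at most two. For a non-invariant character $\mu$ with orbit $\{\mu,\mu'\}$, put $\delta(\mu)=\mu'/\mu$. If non-invariant characters $\mu$ and $\nu$ have different stabilizers, the orbit of $\mu\nu$ contains $\mu\nu$, $\mu\nu\delta(\mu)$ and $\mu\nu\delta(\nu)$, so $\delta(\mu)=\delta(\nu)$. At least two such stabilizers occur, because the action is faithful. Hence $\delta=\delta(\mu)$ is independent of $\mu$, and $\delta(\mu')=\delta(\mu)^{-1}$ gives $\delta^2=1$. The kernel of $\delta$ is central in $P$, so $|P:Z(P)|=32$. Our assumption now shows that $P/Z(P)$ is elementary abelian, and that no two elements independent modulo $Z(P)$ commute.

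Choose a subgroup $K\ge Z(P)$ with $E=K/Z(P)\cong\FF_2^4$. Each $\omega\in\Irr(Z(P))$ defines an alternating form $\beta_\omega$ on $E$ by $\omega([g,h])=(-1)^{\beta_\omega(g,h)}$. The map $\omega\mapsto\beta_\omega$ is a homomorphism onto a subspace $\mathcal B$ of the six-dimensional space of alternating forms. No plane of $E$ is totally isotropic for all members of $\mathcal B$.

The Pfaffian $\beta_{12}\beta_{34}+\beta_{13}\beta_{24}+\beta_{14}\beta_{23}$ is a hyperbolic quadratic form on the space of alternating forms, and its non-singular vectors are the non-degenerate forms. A form $\gamma$ of rank two is orthogonal to $\beta$ exactly when the radical of $\gamma$ is totally isotropic for $\beta$. Hence $\mathcal B^\perp$ has no non-zero singular vector. It therefore has dimension at most two, and by Witt's theorem it lies in an anisotropic plane. The orthogonal complement of that plane lies in $\mathcal B$, and it is the orthogonal sum of an anisotropic plane $\Pi$ and a hyperbolic plane. Take a non-zero singular vector $\gamma$ in the latter. The three-dimensional space $\Pi+\gen\gamma\le\mathcal B$ consists of $0$, $\gamma$ and six non-degenerate forms.

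Put $a(\omega)=|K|^{-1}\sum_{g\in K}\omega(g^2)$. Suppose that $\beta_\omega$ is non-degenerate. An irreducible character of $K$ lying over $\omega$ then vanishes outside $Z(P)$, so it has degree four. It is therefore the restriction of an irreducible character of $P$, and it is symplectic. It follows that $\omega^2=1$, and the Frobenius--Schur formula gives $a(\omega)=-1/4$.

Lift a basis of $\Pi+\gen\gamma$ consisting of non-degenerate forms to three characters of $Z(P)$. They generate an elementary abelian group $\Omega$ that maps isomorphically onto $\Pi+\gen\gamma$. For the member $\omega$ with $\beta_\omega=\gamma$, we have $\omega(g^2)=(-1)^{q(g)}$ for a non-zero quadratic form $q$ on $E$. Such a form is non-zero on at least a quarter of $E$, so $a(\omega)\le1/2$. Altogether,
\[
\sum_{\omega\in\Omega}a(\omega)\le 1-\frac64+\frac12=0 .
\]
But $\sum_{\omega\in\Omega}\omega(g^2)$ is non-negative for every $g\in K$ and positive for $g=1$. This contradiction completes the proof.
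\end{proof}

\subsection{Two examples}\label{examples}

\begin{proof}[Proof of sharpness in Theorem \ref{eight}]
On $\FF_2^5$, with coordinates $x_0,\dots,x_4$, put $n=x_3^2+x_3x_4+x_4^2$ and
\[
q_1=x_0x_1,\qquad q_2=x_2(x_0+x_2),\qquad q_3=x_1x_2+n .
\]
Choose a bilinear map $f:\FF_2^5\times\FF_2^5\to\FF_2^3$ with $f(v,v)=(q_1(v),q_2(v),q_3(v))$. Let $P$ be the group $\FF_2^5\times\FF_2^3$ with multiplication
\[
(v,w)(v',w')=(v+v',\,w+w'+f(v,v')).
\]
An irreducible character $\theta$ of $P$ lies over a character of the central subgroup $\FF_2^3$, and so determines a linear combination $q$ of $q_1,q_2,q_3$. If the polar form of $q$ has rank $2r$, then $\theta(1)=2^r$, and the Frobenius--Schur indicator of $\theta$ is $2^r$ times the mean of $(-1)^q$. Combinations of $q_1$ and $q_2$ involve only three variables, so they give $\theta(1)\le2$. The other four combinations are
\[
x_1x_2+n,\qquad x_1(x_0+x_2)+n,\qquad x_2(x_0+x_1+x_2)+n,\qquad (x_0+x_2)(x_1+x_2)+n .
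\]
For each of these, $r=2$ and the mean of $(-1)^q$ is $\frac12\cdot(-\frac12)$. So $\theta$ is symplectic of degree four. By Theorem \ref{two}, $P$ has the strong EKR property.

An abelian subgroup of index at most four would give a three-dimensional subspace $T\le\FF_2^5$ that is totally isotropic for each of
\[
x_0\wedge x_1,\qquad x_0\wedge x_2,\qquad x_1\wedge x_2+x_3\wedge x_4 .
\]
The third form is non-degenerate on the hyperplane $x_0=0$, so $T$ does not lie in that hyperplane. The first two forms then force $x_1=x_2=0$ on the plane $T\cap\{x_0=0\}$. This is thus the $(x_3,x_4)$-plane, on which the third form does not vanish. So no such $T$ exists.
\end{proof}

This example shows that symplectic representations are needed in Theorem \ref{two}: the group has exponent four, so none of its representations is exceptional. We finish by showing that exceptional representations are needed too.

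Let $X=M(4,3)\rtimes\gen t$, where $t$ is the automorphism of order two given by $a^t=a$ and $b^t=a^2b^{-1}$. Since $(b^4)^t=a^8b^4$, the only central involution of $X$ is $a^8$. The quotient $X/\gen{a^8}$ has an abelian subgroup of index two, so the non-faithful irreducible representations of $X$ have degree at most two. A faithful irreducible representation restricts reducibly to $M(4,3)$, with constituents of degree two, so it is exceptional. It is not symplectic, because $a^2$ is a central element of order eight. By Theorem \ref{two}, $X$ has the strong EKR property.

\end{document}
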